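\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\n}{{(n)}}
\newcommand{\X}{{\widehat X}}
\newcommand{\V}{{\widehat V}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Zooming-in on a Gaussian field]{Zooming-in on a Gaussian field:\\ A universal continuity correction for threshold exceedance}
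\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact asymptotics of the probability that a Gaussian field on $[0,1]^d$ exceeds a fixed level although none of its values on the grid of mesh $1/n$ does. For stationary fields, and for fields with stationary increments, the only hypothesis besides non-degeneracy is the existence of a zooming-in limit with Hurst index $H\in(0,1)$. For general fields a bound on covariances is added. The answer is a continuity correction whose constant depends on the zooming-in limit alone. It rests on a limit theorem for the field seen from its maximum, which also gives the limit law and all moments of the discretization error. In place of the Markov property we use an exchange of scales between two independent conditioned copies of the field.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $Y$ be a Gaussian field with continuous paths on $D=[0,1]^d$, $d\ge1$. Put
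\[M=\max\{Y_t:t\in D\},\qquad M^\n=\max\{Y_t:t\in D\cap n^{-1}\Z^d\},\]
and let $\tau$ be the point where $M$ is attained. Our subject is the behaviour of
\[\Delta_n(x)=\p(M>x,\ M^\n\le x)\]
as $n\to\infty$, with the level $x$ fixed.

Gaussian models are observed and simulated on grids, but the questions put to them usually concern the continuum: whether a queue with long-memory input overflows, whether a pollution field passes a legal limit, whether a scan statistic is significant. The grid gives the wrong answer with probability $\Delta_n(x)$. For Brownian motion this error is described by the continuity correction of~\cite{BGK}. Bisewski and Ivanovs~\cite{BI} extended the correction to every L\'evy process that has a zooming-in limit of index $\alpha>1$. Their argument depends throughout on the independence of increments.

We show that the same law governs Gaussian fields, in every dimension and for every Hurst index. Suppose, for instance, that $Y$ is stationary, that its correlation function avoids $\pm1$ away from the origin, and that
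\begin{equation}\label{eq:intro_ass}
\e(Y_s-Y_0)^2\sim a_{|s|}^2\qquad\text{as }s\to0,
\end{equation}
where $a$ is regularly varying at $0$ with index $H\in(0,1)$. Then $M$ has a continuous density $f_M$, and for every $x$
\begin{equation}\label{eq:intro}
\frac{\e(M-M^\n)}{a_{1/n}}\to\beta_{H,d},\qquad \frac{\Delta_n(x)}{a_{1/n}}\to\beta_{H,d}\,f_M(x).
\end{equation}
The constant $\beta_{H,d}\in(0,\infty)$ depends only on $H$ and $d$. No rate is needed in~\eqref{eq:intro_ass}, the correlations may have any sign, and the spectral measure may be singular. The general result, Theorem~\ref{thm:passage}, allows a trend, anisotropy and a local structure that changes from point to point. It yields the correction
\[\p(M^\n\le x)=\p\big(Y_t\le x+\beta_t\,a_{1/n}\text{ for all }t\in D\big)+o(a_{1/n}),\]
where $\beta_t$ is determined by the zooming-in limit at $t$. Theorem~\ref{thm:zoom} gives the limit of the field seen from $\tau$, together with the limit law and all moments of $(M-M^\n)/a_{1/n}$.

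Here is the idea of the proof. Given the position of the grid maximum, $Y$ is a Gaussian field conditioned to stay below a barrier on all scales between $1/n$ and $1$. This event has vanishing probability, so a weak assumption such as~\eqref{eq:intro_ass} does not apply to it directly. We split the underlying Gaussian space into independent layers, one for each scale. A convexity argument shows that the conditioning displaces each layer by a bounded amount, however many scales are constrained. We then take two independent copies, conditioned by barriers that agree on a long range of scales, and exchange their middle layers. The exchange respects both barriers with probability bounded from below. Averaging over the places of the cut shows that the middle layers of the two copies have almost the same law. So only finitely many scales matter, and for these~\eqref{eq:intro_ass} suffices. Finally, we reach a fixed level by dividing the field by one of its covariance functions. That step produces non-stationary fields even when $Y$ is stationary.

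{\it Paper structure}:
Section~\ref{sec:prelim} lists the assumptions, examples and tools. Section~\ref{sec:barrier} studies fields conditioned to stay below a barrier and constructs the limit laws. Section~\ref{sec:moments} treats the discretization error, and Section~\ref{sec:passage} the probability $\Delta_n(x)$. Two lemmas about covariances are proved in Appendix~\ref{app}.

{\it Literature overview}:
For Brownian motion the limit law of $M-M^\n$ is due to Asmussen, Glynn and Pitman~\cite{AGP}, and the shift of the barrier goes back to~\cite{Siegmund,BGK}. Diffusions are treated in~\cite{GM} and jump-diffusions in~\cite{DL}. Ivanovs~\cite{Ivanovs} found the limit of a L\'evy process seen from its supremum, and~\cite{BI} added the moments and $\Delta_n(x)$. The shape of our statements, including formula~\eqref{eq:V}, comes from the last two papers.

Much less is known without the Markov property. Smooth Gaussian fields are studied in~\cite{AC}, and levels $x\to\infty$ in~\cite{Piterbarg}. For fractional Brownian motion, \cite{BMNZ1,BMNZ2} bound $\e(M-M^\n)$ by $n^{-H}$ up to a logarithmic factor. Bisewski and Jasnovidov~\cite{BJ} point to the missing description of this process near its maximum as the obstacle to exact discretization asymptotics; see also~\cite{ABK}. The closest work is the recent paper of M\"onch~\cite{Monch}, who obtains the local limit at the maximum of rough fractional Brownian motion, also starting from barriers on finite grids. We claim no priority for that case of Theorem~\ref{thm:zoom}(i). We know of no earlier universality theorem at the maximum of non-smooth Gaussian fields, and of no continuity correction for them at a fixed level. Exchanging parts of two independent samples is a known way to prove uniqueness of Gibbs measures~\cite{vdB,Sheffield}; here it is applied to scales instead of spatial clusters. The one-dimensional conditioning in Section~\ref{sec:passage} is the fibering method of~\cite{DLS}.

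\section{Preliminaries and examples}\label{sec:prelim}
Boxes are compact and have sides parallel to the axes. Until Section~\ref{sec:passage}, $D$ may be any box with non-empty interior. Let $O$ be a box containing $D$ in its interior. We write $Y=X+\mu$, where $X$ is a centred continuous Gaussian field on $O$ and $\mu$ is deterministic. Functions on $O$ are extended to $\R^d$ by the nearest point projection when necessary, and $C(\R^d)$ carries the topology of locally uniform convergence. We put $\nabla_sX_t=X_{t+s}-X_t$, and use $\ip\cdot\cdot$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\p)$. Positive constants $c,C$ may change from line to line.

\subsection{Assumptions}
In (A1) and (A2) all points range over $O$.
\begin{itemize}
\item[(A1)] {\it Zooming-in.} There is a positive continuous function $(a_r)_{r>0}$, regularly varying at $0$ with index $H\in(0,1)$, such that uniformly in $t$
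\[\frac{\|\nabla_sX_t\|^2}{a_{|s|}^2}-v_t\Big(\frac s{|s|}\Big)\to0,\qquad \frac{\nabla_s\mu_t}{a_{|s|}}\to0\qquad\text{as }s\to0.\]
Here $v_t(s)$ is jointly continuous, positive for $s\ne0$ and homogeneous of degree $2H$ in $s$.
\item[(A2)] {\it Distant scales decorrelate.} For some $\eta>0$ and all $0<|s|\le|s'|$,
\[|\ip{\nabla_sX_t}{\nabla_{s'}X_t}|\le Ca_{|s|}a_{|s'|}(|s|/|s'|)^\eta,\qquad |\ip{\nabla_sX_t}{X_{t'}}|\le Ca_{|s|}|s|^\eta.\]
\item[(A3)] {\it Non-degeneracy.} We have $\|X_t\|>0$ for $t\in D\setminus\{0\}$. For distinct $t,t'\in D$, the variables $X_t,X_{t'}$ are linearly independent unless one of them vanishes.
\end{itemize}
Assumption (A1) is local stationarity in the sense of Berman~\cite{Berman}, and (A2) is automatic when the increments are stationary; see Lemma~\ref{lem:stationary}. We decrease $\eta$ so that $\eta<H\wedge(1-H)$. Potter's bounds~\cite[Thm.\ 1.5.6]{BGT} then give, for $0<r\le r'$ in a bounded range,
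\begin{equation}\label{eq:potter}
c\,(r/r')^{1-\eta}\le a_r/a_{r'}\le C(r/r')^{\eta}.
\end{equation}
Define the zoomed field
\[\xi^\ep[t]=\big(\nabla_{\ep s}Y_t/a_\ep\big)_{s\in\R^d}.\]
By (A1), \eqref{eq:potter} and Kolmogorov's tightness criterion,
\begin{equation}\label{eq:tangent}
\xi^{\ep_n}[t_n]\to\X^t\quad\text{in law, whenever }\ep_n\to0,\ t_n\to t\text{ in }D.
\end{equation}
The zooming-in limit $\X^t$ is the centred Gaussian field with $\X^t_0=0$ and $\|\X^t_s-\X^t_{s'}\|^2=v_t(s-s')$.

\subsection{Examples}\label{sec:examples}
\begin{lemma}\label{lem:stationary}
Suppose that $X$ is a field on $\R^d$ which is stationary, or has stationary increments and $X_0=0$. Then {\rm(A1)} implies {\rm(A2)}.
\end{lemma}
\begin{proof}See Appendix~\ref{app}.\end{proof}

This covers fractional Brownian motion and fields, the fractional Ornstein--Uhlenbeck process, Mat\'ern fields of smoothness below $1$, the covariances $e^{-|s|^{2H}}$, and the limits $\X^t$ themselves. When $a_r=\sqrt r$, assumption (A2) holds for every Lipschitz covariance, for example that of the Brownian sheet away from the axes.

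Call a function $w$ \emph{tame} if $|\nabla_sw_t|\le Ca_{|s|}|s|^\eta$. Lipschitz functions are tame by~\eqref{eq:potter}, and the functions $t\mapsto\ip{X_t}{X_{t'}}$ are tame by (A2). If $w$ is positive and tame, the identity
\begin{equation}\label{eq:product}
\nabla_s(wX)_t=w_t\nabla_sX_t+(\nabla_sw_t)X_{t+s}
\end{equation}
shows that $wY$ again satisfies (A1) and (A2), with zooming-in limit $w_t\X^t$.

\subsection{Gaussian tools}
Let $\omega$ be a standard Gaussian vector, let $\mathcal K$ be a convex set with $\p(\omega\in\mathcal K)>0$, and let $\omega'$ have the law of $\omega$ given $\omega\in\mathcal K$. Then
\begin{align}
\e\,\Phi(\omega'-\e\omega')&\le\e\,\Phi(\omega)&&\text{for convex }\Phi,\label{eq:harge}\\
\Var\Phi(\omega')&\le\e|\operatorname{grad}\Phi(\omega')|^2&&\text{for Lipschitz }\Phi.\label{eq:BL}
\end{align}
These inequalities are due to Harg\'e~\cite{Harge} and to Brascamp and Lieb~\cite{BL}. We only apply them when finitely many linear inequalities are imposed, and~\eqref{eq:harge} extends to suprema of continuous fields by monotone convergence. We also use that Gaussian distribution functions are log-concave~\cite{Prekopa}, and the inequalities of Dudley and Borell~\cite{AT}. By the Cameron--Martin formula, the density $\exp(G-\|G\|^2/2)$ adds $\ip G{G'}$ to every centred variable $G'$ jointly Gaussian with $G$. Lastly, if
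\begin{equation}\label{eq:distinct}
\|X_t-X_{t'}\|>0\qquad\text{for all distinct }t,t'\in D,
\end{equation}
then on any compact $Q\subset D$ the maximum $M_Q$ of $Y$ is a.s.\ attained at a single point $\tau_Q$; see~\cite[Lem.\ 2.6]{KP}. Assumption (A3) implies~\eqref{eq:distinct} for $wX$, for every positive $w$.

\section{Fields conditioned to stay below a barrier}\label{sec:barrier}
Throughout this section we assume (A1) and (A2). Introduce the shells and amplitudes
\[S_k=\{s\in\R^d:2^{-k-1}<|s|\le2^{-k}\},\qquad\sigma_k=a_{2^{-k}}.\]

\subsection{Layers}
Let $z$ be a centred Gaussian field on $\bigcup_{k\ge k_0}S_k$, continuous on each shell, and let $\G$ be its closed span in $L^2$. Given $K>0$ and $q\in(0,1)$, we call $z$ \emph{$(K,q)$-layered} if $\G$ is the orthogonal sum of finite-dimensional \emph{layers} $\G_j$, $j\in\Z$, whose projections $P_j$ have two properties.
\begin{itemize}
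\item[(L1)] $\e\sup_{s\in S_k}|P_jz_s|\le Kq^{2|j-k|}$ for all $j$ and all $k\ge k_0$.
\item[(L2)] For each $k\ge k_0$ there is $G_k\in\G$ such that $\|P_jG_k\|\le Kq^{|j-k|}$ for all $j$, and $\ip{G_k}{z_s}\ge q^{|l-k|}$ for all $s\in S_l$, $l\ge k_0$.
\end{itemize}
Thus the $k$th shell depends mostly on the layers near $k$, and these layers can be used to push the entire field down.

\begin{lemma}\label{lem:layers}
There are $K,q,k_*$ and $c_0>0$, depending only on $X$, with the following property. Let $t\in D$ and $k_0\ge k_*$. Let $w$ be a function on the closed ball $B(t,2^{-k_0})$ such that
\begin{equation}\label{eq:weight}
w_t=1,\qquad|w_{t'}-w_{t''}|\le c_0\,a_{|t'-t''|}\,(2^{k_0}|t'-t''|)^\eta.
\end{equation}
Then the field $z_s=\nabla_s(wX)_t/\sigma_k$, $s\in S_k$, $k\ge k_0$, is $(K,q)$-layered.
\end{lemma}
\begin{proof}See Appendix~\ref{app}.\end{proof}
Only $w\equiv1$ is needed before the last step of the proof of Theorem~\ref{thm:passage}.

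\subsection{Bounds that hold on every scale}
Fix a $(K,q)$-layered field $z$ and $A\ge0$. A \emph{barrier} is a function $b$ with values in $[-A,\infty]$ which is finite only on a finite set $F$. By (L2) and the Cameron--Martin formula, $\p(z\le b)>0$. Put $\p_b=\p(\cdot\mid z\le b)$. The constants below depend only on $K$, $q$ and $p$, and not on the number of constrained shells.

\begin{proposition}\label{prop:apriori}
For every barrier, all $j$, all $k\ge k_0$, $p\ge1$ and $u>0$,
\begin{gather}
\Big(\e_b\sup_{S_k}|P_jz|^p\Big)^{1/p}\le C(1+A)q^{2|j-k|},\qquad \e_b|G_k|\le C(1+A),\label{eq:size}\\
\p_b\big(\inf_{S_k}(b-z)<u\big)\le C(1+A)u.\label{eq:gap}
\end{gather}
\end{proposition}
\begin{proof}
The function $\Psi(y)=\log\p(z_s\le y_s,\ s\in F)$ is finite, concave and non-decreasing on $\R^F$. Let $\lambda\ge0$ be a supergradient of $\Psi$ at $b$, and put
\[\Lambda_k=\sum_{s\in F\cap S_k}\lambda_s,\qquad N_k=\sum_{s\in F\cap S_k}\lambda_sz_s,\qquad N=\sum_kN_k,\qquad n_j=\|P_jN\|.\]
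For $G\in\G$ and $g_s=\ip G{z_s}$, the Cameron--Martin formula gives
\begin{equation}\label{eq:CM}
\Psi(b-ug)-\Psi(b)=\log\e_b\exp(uG-u^2\|G\|^2/2),\qquad u\in\R.
\end{equation}
Differentiating at $u=0$ we find $\e_bG=-\ip NG$. The main task is to bound $n_j$. We need two inequalities. The first follows from (L2):
\begin{equation}\label{eq:first}
\Lambda_k\le\ip N{G_k}\le K\sum_jq^{|j-k|}n_j.
\end{equation}
For the second, note that by (L1) and~\eqref{eq:harge} there is $C_1$ such that $z\le\e_bz+C_1$ on $S_k$ with $\p_b$-probability at least $1/2$. Let $b'=b\wedge(\e_bz+C_1)$ on $F\cap S_k$ and $b'=b$ elsewhere. Then
\[-\log2\le\Psi(b')-\Psi(b)\le\sum_{s\in F}\lambda_s(b'_s-b_s)\le\sum_{s\in F\cap S_k}\lambda_s(\e_bz_s+C_1+A).\]
As $\e_bz_s=-\ip N{z_s}$, this says that
\begin{equation}\label{eq:second}
\ip N{N_k}\le(A+C_1)\Lambda_k+\log2.
\end{equation}

Fix $i\in\Z$ and $0<\delta\le1\wedge\log(1/q)$. Put $m_j=e^{-\delta|j-i|}$ and $W=\sum_jm_jn_j^2$, which is finite. We have $m_k\le q^{-|j-k|}m_j$, so~\eqref{eq:first} and Young's convolution inequality give $\sum_km_k\Lambda_k^2\le CW$, with $C$ independent of $\delta$. Write
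\[W=\sum_km_k\ip N{N_k}+\sum_{j,k}(m_j-m_k)\ip{P_jN}{N_k}.\]
By~\eqref{eq:second} and the Cauchy--Schwarz inequality, the first sum is at most $C(1+A)(W/\delta)^{1/2}+C/\delta$. In the second sum,
\[|m_j-m_k|\le\delta|j-k|\,q^{-|j-k|/2}\sqrt{m_jm_k},\qquad|\ip{P_jN}{N_k}|\le Cq^{2|j-k|}n_j\Lambda_k,\]
the latter by (L1). Hence the second sum is at most $C\delta W$. Choosing $\delta$ with $C\delta\le1/2$, we obtain
\[n_i\le W^{1/2}\le C(1+A).\]

It follows that $|\e_bP_jz_s|\le C(1+A)q^{2|j-k|}$ on $S_k$ and $|\e_bG_k|\le C(1+A)$. The fluctuations around these means are bounded by~\eqref{eq:harge} and the equivalence of moments of Gaussian suprema. This proves~\eqref{eq:size}. Finally, take $G=G_k$ in~\eqref{eq:CM}. Since $g\ge0$ everywhere and $g\ge1$ on $S_k$, Jensen's inequality gives
\[\p_b(z\le b-u\text{ on }S_k)\ge\exp\big(-C(1+A)u-Cu^2\big),\]
which implies~\eqref{eq:gap}.
\end{proof}

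\subsection{Distant scales are forgotten}
\begin{proposition}\label{prop:swap}
Let $R\ge2$ and $i\ge k_0+2R$ be integers. Suppose that the barriers $b,b'$ agree on $S_k$ for $|k-i|\le2R$. Then
\[|\p_b(\mathcal B)-\p_{b'}(\mathcal B)|\le CR^{-1/4}\log R\]
for every event $\mathcal B$ determined by the layers $\G_j$, $|j-i|\le R$. The constant depends only on $K,q,A$.
\end{proposition}
\begin{proof}
Relabel shells and layers so that $i=0$. Realize each layer as a standard Gaussian vector. On the product space we have two copies $z,z'$ of the field, and we put $\Q=\p_b\otimes\p_{b'}$. For an integer $r\in(R,2R]$, let $\Sigma_r$ be the map that exchanges the layers $|j|\le r$ of the two copies. Let $\tilde z,\tilde z'$ be the fields after the exchange, and
\[E_r=\{\tilde z\le b,\ \tilde z'\le b'\}.\]
The involution $\Sigma_r$ preserves $\p\otimes\p$ and the event $E_r\cap\{z\le b,z'\le b'\}$. Hence it preserves the measure $\Q(\cdot\cap E_r)$. It also changes the sign of $\phi=\one_{\mathcal B}(z)-\one_{\mathcal B}(z')$. Therefore
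\begin{equation}\label{eq:antisym}
\e_\Q(\phi\one_{E_r})=0.
\end{equation}
We have to bound $\e_\Q\phi$. To this end we show that the events $E_r$ are not rare and obey a law of large numbers.

Fix $r$ and put $d_k=\big||k|-r\big|$. Define
\[\gamma_k=\inf_{S_k}\min(b-z,\,b'-z'),\qquad e_k=\sum_j\sup_{S_k}|P_jz-P_jz'|,\]
where the sum runs over $|j|\le r$ if $|k|>r$, and over $|j|>r$ if $|k|\le r$. In the first case $(\tilde z,\tilde z')$ is within $e_k$ of $(z,z')$ on $S_k$. In the second case it is within $e_k$ of $(z',z)$, and $b=b'$ on $S_k$. Thus
\begin{equation}\label{eq:safe}
e_k\le\gamma_k\quad\text{implies}\quad\tilde z\le b,\ \tilde z'\le b'\text{ on }S_k.
\end{equation}
In both cases $|j-k|\ge d_k$, so~\eqref{eq:size} gives $\e_\Q e_k\le Cq^{2d_k}$.

{\it Step 1: $\Q(E_r)\ge c$.} By Markov's inequality there is a constant $B$ for which the event $\mathcal E=\{e_k\le Bq^{d_k}\text{ for all }k\}$ has $\Q$-probability at least $1/2$. Let $G=B(G_r+G_{-r})$, let $G'$ be the same variable in the second copy, and put $g_s=\ip G{z_s}$. By (L2), $g\ge Bq^{d_k}$ on $S_k$. The event $\mathcal E$ is not affected when both copies are shifted by the same vector. So~\eqref{eq:safe} and the Cameron--Martin formula give
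\[\Q(E_r)\ge\Q(\mathcal E,\ z\le b-g,\ z'\le b'-g)=\e_\Q\big(\one_{\mathcal E}\,e^{G+G'-\|G\|^2}\big).\]
By Jensen's inequality on $\mathcal E$, the right side is at least $\frac12\exp(-2\e_\Q|G+G'|-\|G\|^2)$. This is bounded from below by~\eqref{eq:size}.

{\it Step 2: a local approximation of $E_r$.} Let $L\ge1$ and $u>0$. Put
\[\gamma=\min\{\gamma_k:d_k\le L\},\qquad\chi_r=1\wedge\frac{(\gamma\circ\Sigma_r)_+}u.\]
The invariance of $\Q(\cdot\cap E_r)$ and~\eqref{eq:gap} give
\[\Q(E_r,\ \chi_r<1)=\Q(E_r,\ \gamma<u)\le CLu.\]
If $\chi_r>0$ and $E_r$ fails, then by~\eqref{eq:safe} we have $e_k>\gamma_k$ for some $k$ with $d_k>L$. Moreover,
\[\Q(e_k>\gamma_k)\le\Q(e_k>q^{d_k})+\Q(\gamma_k<q^{d_k})\le Cq^{d_k}.\]
Consequently $\e_\Q|\chi_r-\one_{E_r}|\le C(Lu+q^L)$.

{\it Step 3: averaging over $r$.} The variable $\chi_r$ is a Lipschitz, piecewise affine function of finitely many Gaussian variables. View its gradient as an element of $\G\oplus\G$. Almost everywhere it equals $0$, $-\tilde z_s/u$ or $-\tilde z'_s/u$, for some $s\in S_k$ with $d_k\le L$. By (L1), its component in $\G_j\oplus\G_j$ has norm at most
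\[\kappa_{j,r}=Cu^{-1}q^{2(||j|-r|-L)_+}.\]
We have $\sum_r\kappa_{j,r}\le CL/u$ for each $j$, and $\sum_{j,r}\kappa_{j,r}\le CLR/u$. So the gradient of $\sum_r\chi_r$ has squared norm at most $CL^2R/u^2$, and~\eqref{eq:BL} yields
\[\Var_\Q\Big(\frac1R\sum_r\chi_r\Big)\le\frac{CL^2}{u^2R}.\]

Combining~\eqref{eq:antisym} with the three steps, we get
\[c\,|\e_\Q\phi|\le\Big|\Cov_\Q\Big(\phi,\frac1R\sum_r\one_{E_r}\Big)\Big|\le C\Big(Lu+q^L+\frac L{u\sqrt R}\Big).\]
It remains to take $u=R^{-1/4}$ and $L=\lceil\log R/\log(1/q)\rceil$.
\end{proof}

\subsection{The conditioned zooming-in limit}
For $t\in D$ and a finite set $F\subset B(t,2^{-k_*})$ put
\[\p_{t,F}=\p(\,\cdot\mid Y_{t'}\le Y_t\text{ for all }t'\in F),\qquad[\mu]=\sup_{t,s}|\nabla_s\mu_t|/a_{|s|}.\]
Take the layered field of Lemma~\ref{lem:layers} with $w\equiv1$ and $k_0=k_*$. Then $\p_{t,F}=\p_b$, where $b_s=-\nabla_s\mu_t/\sigma_k$ for $s\in S_k\cap(F-t)$, and we may take $A=C[\mu]$.

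\begin{corollary}\label{cor:cond}
For $0<\ep\le2^{-k_*}$, $p\ge1$ and $u>0$,
\begin{gather*}
\Big(\e_{t,F}\sup_{|s|\le\ep}|\nabla_sY_t|^p\Big)^{1/p}\le C(1+[\mu])\,a_\ep,\\
\p_{t,F}\big(Y_{t'}>Y_t-ua_\ep\text{ for some }t'\in F\text{ with }|t'-t|\ge\ep\big)\le C(1+[\mu])\,u.
\end{gather*}
The constants depend only on $p,K,q$ and the function $a$.
\end{corollary}
\begin{proof}
Sum~\eqref{eq:size}, multiplied by $\sigma_k$, over all $j$ and over the shells that meet $\{|s|\le\ep\}$. Sum~\eqref{eq:gap}, with $ua_\ep/\sigma_k$ in place of $u$, over the shells that meet $\{|s|\ge\ep\}$. By~\eqref{eq:potter}, both sums are dominated by geometric series.
\end{proof}

Let $\LL$ be either $\Z^d$ or a linear subspace of $\R^d$. For $R>1$ let $\nu^\LL_{t,R}$ be the law of $\X^t$ conditioned to be non-positive on
\[\LL_R=\{s\in\LL:1/R\le|s|\le R\}.\]
To see that this is well defined, write $v_t(s)=2\int(1-\cos s\cdot\theta)\rho_t(\D\theta)$, where $\rho_t$ is the spectral measure. There is no quadratic term because $H<1$. With $\avg$ denoting the mean with respect to Lebesgue measure, the symmetry of $S_0$ gives
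\begin{equation}\label{eq:psi}
\psi_t(s):=\avg_{y\in S_0}\ip{\X^t_y}{\X^t_s}=\int\Big(\avg_{y\in S_0}(1-\cos y\cdot\theta)\Big)(1-\cos s\cdot\theta)\,\rho_t(\D\theta)>0,\qquad s\ne0.
\end{equation}
So $\X^t$ is the sum of a non-degenerate Gaussian multiple of $\psi_t$ and an independent field. It follows that $\sup_{\LL_R}\X^t$ is negative with positive probability and has no atom at $0$.

\begin{proposition}\label{prop:limit}
As $R\to\infty$, the laws $\nu^\LL_{t,R}$ converge weakly to a law $\nu^\LL_t$ on $C(\R^d)$, which is weakly continuous in $t\in D$. Moreover, let $\ep_n\to0$, let $t_n\to t$ in $D$, and let $F_n\subset B(t_n,2^{-k_*})$ be finite. Suppose that the sets $(F_n-t_n)/\ep_n$ lie in $\LL$ and that their distance from each point of $\LL$ tends to $0$. Then the law of $\xi^{\ep_n}[t_n]$ under $\p_{t_n,F_n}$ converges to $\nu^\LL_t$.
\end{proposition}
\begin{proof}
Let $\nu^n$ be the law in the last sentence, and let $\nu^n_R$ be its analogue for the set $F_n\cap(t_n+\ep_n\LL_R)$. After rescaling, this set converges to $\LL_R$ in the Hausdorff metric. By~\eqref{eq:tangent} and the two properties of $\sup_{\LL_R}\X^t$ just noted, $\nu^n_R\to\nu^\LL_{t,R}$ for each $R$. For the same reason $\nu^\LL_{t,R}$ is continuous in $t$.

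Choose $i$ with $2^{-i-1}<\ep_n\le2^{-i}$, and put $m=\lfloor\frac12\log_2R\rfloor-1$. The barriers defining $\nu^n$ and $\nu^n_R$ agree on $S_k$ for $|k-i|\le2m$. By Proposition~\ref{prop:swap}, for large $n$ the two laws of the layers $|j-i|\le m$ are within $Cm^{-1/4}\log m$ in total variation. For either barrier and any $r\ge1$, \eqref{eq:size} bounds the contribution of the other layers:
\[\e_b\sup_{|s|\le r\ep_n}\sum_{|j-i|>m}\frac{|P_j\nabla_sX_{t_n}|}{a_{\ep_n}}\le C\sum_{k\ge i-1-\log_2r}\frac{\sigma_k}{\sigma_i}\sum_{|j-i|>m}q^{2|j-k|}.\]
By~\eqref{eq:potter} this tends to $0$ as $m\to\infty$, uniformly in large $n$. Hence the Prokhorov distance satisfies $\limsup_n\operatorname{dist}(\nu^n,\nu^n_R)\le\delta(R)$, where $\delta(R)\to0$ and $\delta$ does not depend on $t$. Sequences as in the statement exist for every $t$, so
\[\operatorname{dist}(\nu^\LL_{t,R},\nu^\LL_{t,R'})\le\delta(R)+\delta(R').\]
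By completeness $\nu^\LL_{t,R}$ converges, uniformly in $t$, and $\nu^n$ has the same limit.
\end{proof}

By its construction, $\nu^\LL_t$ depends on $Y$ only through $v_t$.

\section{The limit at the maximum and the discretization error}\label{sec:moments}
Write $\nu_t=\nu_t^{\R^d}$; this is the law of $\X^t$ conditioned to stay negative. Let $\xi$ have law $\nu_t$, let $U$ be independent and uniform on $[0,1)^d$, and put
\begin{equation}\label{eq:V}
\V_t=\inf_{j\in\Z^d}(-\xi_{U+j}),\qquad\beta_t=\e\V_t.
\end{equation}
We say that $Z_n$ converges \emph{stably} to a random law $\nu$ if $\e(J\phi(Z_n))\to\e(J\nu(\phi))$ for all integrable $J$ and all bounded continuous $\phi$.

\begin{theorem}\label{thm:zoom}
Assume {\rm(A1)}, {\rm(A2)} and~\eqref{eq:distinct}. Then $\tau$ lies in the interior of $D$ a.s., the function $\beta$ is positive and continuous, and the following hold.
\begin{itemize}
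\item[(i)] As $\ep\to0$, the field $\big((Y_{\tau+\ep s}-M)/a_\ep\big)_{s\in\R^d}$ converges stably to $\nu_\tau$.
\item[(ii)] As $n\to\infty$, the error $V^\n=(M-M^\n)/a_{1/n}$ converges stably to the law of $\V_t$ taken at $t=\tau$. For every $p>0$,
\[\e\big(V^\n\big)^p\to\int_D\e\V_t^p\ \p(\tau\in\D t)\in(0,\infty).\]
\end{itemize}
\end{theorem}

\subsection{Comments}
If $v_t(s)=c_t^2|s|^{2H}$, then $\beta_t=c_t\beta_{H,d}$, with the constant of~\eqref{eq:intro}. Since $\beta_t$ depends only on $v_t$, it can be computed or simulated in any one model with the given zooming-in limit. Brownian motion and~\cite{AGP} give $\beta_{1/2,1}=-\zeta(1/2)/\sqrt{2\pi}$. For a sum $\sum_ic_iB^i_{t_i}$ of independent Brownian motions, $c_i>0$, both maxima split into sums. Hence
\begin{equation}\label{eq:explicit}
v_t(s)=\sum_{i=1}^dc_i^2|s_i|\qquad\text{implies}\qquad\beta_t=-\frac{\zeta(1/2)}{\sqrt{2\pi}}\sum_{i=1}^dc_i.
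\end{equation}
This applies to the Brownian and Ornstein--Uhlenbeck sheets and to Gaussian scan statistics with a rectangular window.

Stable convergence survives an absolutely continuous change of measure. So the two limit laws in Theorem~\ref{thm:zoom} also hold for any non-Gaussian field whose law has a density with respect to that of $Y$.

\subsection{Proofs}
We work under the assumptions of Theorem~\ref{thm:zoom}. Call a compact set $Q\subset D$ \emph{small} if $\diam Q\le2^{-k_*}$. This notion does not depend on $\mu$.

\begin{lemma}\label{lem:max}
For every small $Q$, $0<\ep\le1$, $p\ge1$ and $u>0$,
\begin{gather}
\Big(\e\sup_{t\in Q,\,|t-\tau_Q|\le\ep}(M_Q-Y_t)^p\Big)^{1/p}\le C(1+[\mu])\,a_\ep,\label{eq:near}\\
\p\big(Y_t>M_Q-ua_\ep\text{ for some }t\in Q\text{ with }|t-\tau_Q|\ge\ep\big)\le C(1+[\mu])\,u.\label{eq:far}
\end{gather}
\end{lemma}
\begin{proof}
Let finite sets $F$ increase to a dense subset of $Q$, so that $\tau_F\to\tau_Q$ a.s. The conditional law given $\tau_F=t$ is $\p_{t,F}$. Apply Corollary~\ref{cor:cond} with the radii $2\ep\wedge2^{-k_*}$ and $\ep/2$, average over $\tau_F$, and use Fatou's lemma.
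\end{proof}

We shall use one consequence twice. Suppose that $Q_\ep$ are small sets and $t_\ep\in Q_\ep$ are random points. By~\eqref{eq:far} at radius $r\ep$ and~\eqref{eq:potter}, as $\ep\to0$,
\begin{equation}\label{eq:tight}
(M_{Q_\ep}-Y_{t_\ep})/a_\ep\text{ is tight}\qquad\Longrightarrow\qquad|t_\ep-\tau_{Q_\ep}|/\ep\text{ is tight}.
\end{equation}

\begin{lemma}\label{lem:stable}
Let $\Gamma$ be a small box of any dimension between $0$ and $d$. Let $\Gamma^\circ$ be its relative interior and $\LL$ the subspace parallel to it. On the event $\{\tau_\Gamma\in\Gamma^\circ\}$ the following hold.
\begin{itemize}
\item[(i)] $\xi^\ep[\tau_\Gamma]$ converges stably to $\nu^\LL_{\tau_\Gamma}$.
\item[(ii)] If $\LL=\R^d$, $y\in\R^d$ and $F_n=\Gamma\cap n^{-1}(\Z^d+y)$, then $\xi^{1/n}[\tau_{F_n}]$ converges stably to $\nu^{\Z^d}_{\tau_\Gamma}$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), let $\ep_n\to0$. Choose finite sets $F_n\subset\Gamma$ that are $o(\ep_n)$-dense, and so fine that the distance between $\xi^{\ep_n}[\tau_{F_n}]$ and $\xi^{\ep_n}[\tau_\Gamma]$ tends to $0$ in probability. Then $\tau_{F_n}\to\tau_\Gamma$ a.s. Let $\phi$ be bounded and Lipschitz on $C(\R^d)$, and let $\chi$ be continuous with compact support in $\Gamma^\circ$. Condition on $\tau_{F_n}$. Proposition~\ref{prop:limit} and dominated convergence give
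\begin{equation}\label{eq:weak}
\e\Big(J\,\chi(\tau_\Gamma)\big(\phi(\xi^{\ep_n}[\tau_\Gamma])-\nu^\LL_{\tau_\Gamma}(\phi)\big)\Big)\to0
\end{equation}
for $J=1$. Now let $G$ be a finite linear combination of values of $X$. The density $J=\exp(G-\|G\|^2/2)$ adds a tame function to $\mu$. This preserves the assumptions and the laws $\nu^\LL_t$, so~\eqref{eq:weak} holds for this $J$ too. Such variables span a dense subspace of $L^1(\sigma(X))$, and hence~\eqref{eq:weak} holds for all integrable $J$. Letting $\chi\uparrow\one_{\Gamma^\circ}$ proves (i). Part (ii) is proved in the same way, with the given $F_n$ and $\ep_n=1/n$.
\end{proof}

\begin{lemma}\label{lem:boundary}
If $Q$ is a small $d$-dimensional box, then $\p(\tau_Q\in\partial Q)=0$.
\end{lemma}
\begin{proof}
We use induction on $d$. Suppose that $\Gamma$ is a proper face of $Q$ for which $E=\{\tau_Q\in\Gamma^\circ\}$ has positive probability. Let $\LL$ be the subspace parallel to $\Gamma$, and let $e\perp\LL$ be a signed coordinate vector pointing from $\Gamma$ into $Q$. On $E$ we have $\tau_\Gamma=\tau_Q$. By Lemma~\ref{lem:stable}(i), \eqref{eq:far} and the portmanteau theorem,
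\[\e\Big(\nu^\LL_{\tau_Q}\big(\sup_{\LL+e}\xi>-u\big);\,E\Big)\le Cu,\qquad u>0.\]
So there is $t$ such that $\sup_{\LL+e}\xi<0$ almost surely under $\nu^\LL_t$.

Consider now the field $\X^t$. It satisfies our assumptions by Lemma~\ref{lem:stationary}, and it is its own zooming-in limit. Take a sufficiently small box $\Gamma'\subset\LL$ of the same dimension as $\LL$. By the induction hypothesis, the maximizer of $\X^t$ on $\Gamma'$ lies in the relative interior; this is trivial when $\LL=\{0\}$. Put
\[W_\ep=\ep^{-H}\Big(\max_{\Gamma'+\ep e}\X^t-\max_{\Gamma'}\X^t\Big).\]
Stationarity of increments gives $\e W_\ep=0$. By~\eqref{eq:near}, each of the two maxima differs from the maximum over the slab $\Gamma'+[0,\ep]e$ by at most $C\ep^H$ in $L^2$. Therefore $W_\ep$ is bounded in $L^2$, and by~\eqref{eq:tight} the distance between the two maximizers, divided by $\ep$, is tight. Lemma~\ref{lem:stable}(i) now shows that $W_\ep$ converges in law to $\sup_{\LL+e}\xi$ under $\nu^\LL_t$. This limit must have mean zero, which is a contradiction.
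\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zoom}]
Passing to the limit in Corollary~\ref{cor:cond} by means of Proposition~\ref{prop:limit}, we get for all $t\in D$ and $r,u>0$
\[\nu_t\Big(\sup_{|s|\le r}|\xi_s|^p\Big)\le Cr^{pH},\qquad\nu_t\Big(\sup_{|s|\ge r}\xi_s>-ur^H\Big)\le Cu.\]
Hence $\V_t>0$ a.s., and its moments are bounded uniformly in $t$. Also, the probability that the infimum in~\eqref{eq:V} is not attained in $\{|j|\le r\}$ tends to $0$ as $r\to\infty$, uniformly in $t$. As $\nu_t$ is continuous in $t$, so is $\beta_t$.

Let $Q$ be a small $d$-dimensional box. By Lemmas~\ref{lem:stable} and~\ref{lem:boundary}, $\xi^\ep[\tau_Q]$ converges stably to $\nu_{\tau_Q}$. For $F_n=Q\cap n^{-1}(\Z^d+y)$ put
\[V_{n,y}=(M_Q-M_{F_n})/a_{1/n}.\]
For large $n$ there is a point of $F_n$ within $\sqrt d/n$ of $\tau_Q$. So~\eqref{eq:near} bounds $V_{n,y}$ in every $L^p$, and $n|\tau_{F_n}-\tau_Q|$ is tight by~\eqref{eq:tight}, both uniformly in $y$. Thus, for large $r$ and $n$, the variable $V_{n,y}$ equals $\sup_{|s|\le r}\xi^{1/n}_s[\tau_{F_n}]$ with probability close to one. By Lemma~\ref{lem:stable}(ii), $V_{n,y}$ converges stably to the law of $\sup\xi$ under $\nu^{\Z^d}_{\tau_Q}$. This limit is the same for all $y$.

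To identify it, fix $t$ and apply the previous paragraph to $Y=\X^t$, with $y$ independent and uniform on $[0,1)^d$. The fractional part $U$ of $y-n\tau_Q$ is uniform and independent of the field. Moreover, $V_{n,y}$ is the minimum of $-\xi^{1/n}_{U+j}[\tau_Q]$ over those $j\in\Z^d$ for which $\tau_Q+(U+j)/n\in Q$, and the minimizing $j$ is tight. So $V_{n,y}\to\V_t$ in law. We conclude that, for every $t$, the law of $\sup\xi$ under $\nu^{\Z^d}_t$ is that of $\V_t$.

Return to the original field and tile $D$ by finitely many small boxes $Q$. By Lemma~\ref{lem:boundary}, $\tau$ lies in the interior of one of them a.s. On the event $\{\tau\in Q\}$ we have $\tau=\tau_Q$, and for large $n$ the grid maximum is attained in $Q$. Stable convergence may be restricted to this event, and summing over $Q$ gives both limit laws. Finally, $V^\n$ does not exceed the sum of the variables $V_{n,0}$ over the tiles. It is therefore bounded in every $L^p$, and its moments converge.
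\end{proof}

\section{Asymptotic probability of a missed exceedance}\label{sec:passage}
From now on $D=[0,1]^d$. Put $x_0=\mu_0$ if $X_0=0$, and $x_0=-\infty$ otherwise.

\begin{theorem}\label{thm:passage}
Assume {\rm(A1)--(A3)}. There are finite measures $\pi_x$ on $D$, weakly continuous in $x>x_0$, such that
\[\p(M\in\D x,\ \tau\in\D t)=\pi_x(\D t)\,\D x,\qquad x>x_0.\]
In particular, $M$ has the continuous density $f_M(x)=\pi_x(D)$ on $(x_0,\infty)$. For every $x>x_0$,
\[\frac{\p(M>x,\ M^\n\le x)}{a_{1/n}}\to\int_D\beta_t\,\pi_x(\D t)\qquad\text{as }n\to\infty.\]
If $v_t$ does not depend on $t$, the limit is $\beta f_M(x)$.
\end{theorem}

\begin{corollary}[Continuity correction]\label{cor:correction}
Under the same assumptions, for every $x>x_0$,
\[\p(M^\n\le x)=\p\big(Y_t\le x+\beta_t\,a_{1/n}\text{ for all }t\in D\big)+o(a_{1/n}).\]
\end{corollary}

As stressed in~\cite{BI}, asymptotic independence of $V^\n$ and $M$ does not suffice for a statement about a single level. We shall apply Theorem~\ref{thm:zoom} to an auxiliary field that depends on $x$.

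\subsection{Preparations}
Let $Q\subset D$ be a cube with centre $t_0$, and put
\[G=X_{t_0}/\|X_{t_0}\|,\qquad h_t=\ip{X_t}G,\qquad Y^\perp=Y-Gh.\]
The standard normal variable $G$ is independent of $Y^\perp$, and $h$ is tame. Call $Q$ \emph{good} if $h>0$ on $Q$. For a good cube define
\[\Xi(x)=\min_Q\frac{x-Y^\perp}h,\qquad\Xi_n(x)=\min_{Q\cap n^{-1}\Z^d}\frac{x-Y^\perp}h.\]
Then $M_Q>x$ if and only if $G>\Xi(x)$. All grid values in $Q$ are at most $x$ if and only if $G\le\Xi_n(x)$.

The field $(Y-x)/h$ has maximum $G-\Xi(x)$ and grid maximum $G-\Xi_n(x)$ on $Q$. By Section~\ref{sec:examples} and (A3), it satisfies the assumptions of Theorem~\ref{thm:zoom} on $Q$, with zooming-in limit $\X^t/h_t$. So its maximizer $\tau_x$ is a.s.\ unique and interior to $Q$. Furthermore, $(\Xi_n(x)-\Xi(x))/a_{1/n}$ is bounded in $L^2$ for large $n$, and for every bounded random variable $J$
\begin{equation}\label{eq:aux}
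\e\big(J\,(\Xi_n(x)-\Xi(x))\big)\big/a_{1/n}\to\e\big(J\,\beta_{\tau_x}/h_{\tau_x}\big).
\end{equation}
The field $Y^x=Y^\perp+\Xi(x)h$ has maximum exactly $x$ on $Q$. Let $Q^c$ be the closure of $D\setminus Q$.

\begin{lemma}\label{lem:tie}
For a good cube $Q$ and $x>x_0$ we have $\p(\max_{Q^c}Y^x=x)=0$.
\end{lemma}
\begin{proof}
On this event, up to a null set, $Y^x\le x$ on $D$ with equality at two distinct points $t\in Q$ and $t'\in D$. Since $x>x_0$, we have $\|X_{t'}\|>0$.

Fix any deterministic pair $(t,t')$ of this kind. By (A3) the variable $X_{t'}-(h_{t'}/h_t)X_t$ is non-zero, and it is orthogonal to $G$. Normalize it to obtain $G'$, and put $g_s=\ip{X_s}{G'}$. Then $h_tg_{t'}-h_{t'}g_t>0$. Choose closed convex neighbourhoods $B,B'$ of $t,t'$ in $D$ such that
\begin{equation}\label{eq:det}
h_sg_{s'}-h_{s'}g_s>0\qquad\text{for all }s\in B,\ s'\in B'.
\end{equation}
Given $Z=Y^\perp-G'g$, there is at most one pair $(u,u')$ for which $Z+uh+u'g$ has maximum $x$ on both $B$ and $B'$. Indeed, two such functions would agree at some $s\in B$ and at some $s'\in B'$, because these sets are connected, and this contradicts~\eqref{eq:det}. Now $Y^x=Z+\Xi(x)h+G'g$, and $G'$ is independent of $Z$. Hence $\p(\max_BY^x=\max_{B'}Y^x=x)=0$. Countably many sets $B\times B'$ cover all the pairs $(t,t')$.
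\end{proof}

Let $\varphi$ be the standard normal density and $I(x)=\one\{Y^x\le x\text{ on }D\}$. Define
\[\pi^Q_x(\D t)=\e\big(\varphi(\Xi(x))\,I(x)\,h_{\tau_x}^{-1};\ \tau_x\in\D t\big).\]

\begin{lemma}\label{lem:cube}
For a good cube $Q$, the measures $\pi^Q_x$ are weakly continuous in $x>x_0$, and $\p(M\in\D x,\tau\in\D t)=\pi^Q_x(\D t)\D x$ on $(x_0,\infty)\times Q$. For $x>x_0$, both
\begin{equation}\label{eq:two}
\frac{\p(M_Q>x\ge M^\n)}{a_{1/n}}\qquad\text{and}\qquad\frac{\p(M_Q>x\ge M^\n\vee M_{Q^c})}{a_{1/n}}
\end{equation}
converge to $\int\beta_t\,\pi^Q_x(\D t)$.
\end{lemma}
\begin{proof}
Fix $x$ and let $x'\to x$. Almost surely $\Xi(x')\to\Xi(x)$ and $\tau_{x'}\to\tau_x$, and Lemma~\ref{lem:tie} gives $I(x')\to I(x)$. This proves the continuity. Given $Y^\perp$, the function $\Xi$ is an increasing bi-Lipschitz bijection of $\R$, with derivative $1/h_{\tau_x}$ almost everywhere. At $x=M_Q$ we have $\Xi(x)=G$, $Y^x=Y$ and $\tau_x=\tau_Q$, so that $I(x)=1$ exactly when $M=M_Q$. The change of variable $G=\Xi(x)$ yields the joint law.

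Next we integrate out $G$ and omit the argument $x$. The first probability in~\eqref{eq:two} equals
\begin{equation}\label{eq:fibre}
\e\int_{\Xi}^{\Xi_n}\varphi(u)\,\one\{Y^\perp+uh\le x\text{ on }Q^c\cap n^{-1}\Z^d\}\,\D u.
\end{equation}
For the second probability, replace $Q^c\cap n^{-1}\Z^d$ by $Q^c$. We have $\Xi_n\to\Xi$ a.s. By Lemma~\ref{lem:tie}, for large $n$ both indicators equal $I(x)$ on the whole range of integration. So each probability has the form $\e(J_n(\Xi_n-\Xi))$, where $0\le J_n\le1$ and $J_n\to\varphi(\Xi)I(x)$ a.s. The claim follows from~\eqref{eq:aux} and the $L^2$ bound preceding it.
\end{proof}

\subsection{Proofs}
\begin{proof}[Proof of Theorem~\ref{thm:passage}]
Suppose first that $\|X_0\|>0$. All sufficiently small cubes are then good, and we tile $D$ by finitely many of them. The events in the first ratio of~\eqref{eq:two} cover $\{M>x\ge M^\n\}$. Those in the second ratio are disjoint subsets of it. Lemma~\ref{lem:cube} proves the theorem with $\pi_x=\sum_Q\pi^Q_x$.

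Now let $X_0=0$ and $x>\mu_0$. The same argument works for a countable tiling of $D\setminus\{0\}$ by good cubes, provided that
\begin{equation}\label{eq:dom}
\pi^Q_x(Q)+\sup_n\frac{\p(M_Q>x\ge M^\n)}{a_{1/n}}
\end{equation}
has a bound which is summable over $Q$ and locally uniform in $x$. Fix an integer $\ell>2/\eta$. For each large $k$, tile $[0,2^{-k}]^d\setminus[0,2^{-k-1})^d$ by cubes of side $2^{-\ell k}$. Tile the remaining part of $D$ by finitely many good cubes.

Let $Q$ be one of the cubes with index $k$, and choose $k_0$ with $2^{-k_0-1}<\diam Q\le2^{-k_0}$. By (A1), $h_{t_0}=\|X_{t_0}\|$ is comparable to $\sigma_k$, and $c2^{-k}\le\sigma_k\le C2^{-\eta k}$. By (A2),
\[|\nabla_sh_t|\le C\sigma_k^{-1}a_{|s|}|s|^\eta.\]
As $\ell\eta>2$, for large $k$ the function $h$ is comparable to $\sigma_k$ within distance $2^{-k_0}$ of $Q$. In particular $Q$ is good. For the same reason the weight $w=h_t/h$ satisfies~\eqref{eq:weight} for every $t\in Q$. We have
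\[h_t\,\frac{Y-x}h=wX+w(\mu-x),\qquad[w(\mu-x)]\le C4^k\quad\text{on }B(t,2^{-k_0}).\]
The proofs of Corollary~\ref{cor:cond} and Lemma~\ref{lem:max} use the centred field only through the conclusion of Lemma~\ref{lem:layers}. They therefore apply to $(Y-x)/h$ on $Q$, with the same $K$ and $q$ for all these cubes. From~\eqref{eq:near} we get
\[\|\Xi_n-\Xi\|\le C8^ka_{1/n},\qquad n\ge2^{\ell k}.\]
On $Q$, the fields $X$ and $X-Gh$ have standard deviations and expected suprema at most $C\sigma_k$. Also $\Xi\ge c/\sigma_k$ unless $\max_QY^\perp\ge(x+\mu_0)/2$. Borell's inequality thus gives
\[\|\varphi(\Xi_+)\|+\p(M_Q>x)\le C\exp(-c\,4^{\eta k}).\]
For $n\ge2^{\ell k}$ we bound~\eqref{eq:fibre} by $\|\Xi_n-\Xi\|\,\|\varphi(\Xi_+)\|$. For smaller $n$ we bound it by $\p(M_Q>x)$ and use $a_{1/n}\ge c2^{-\ell k}$. Finally, $\pi_x^Q(Q)\le C\sigma_k^{-1}\|\varphi(\Xi_+)\|$. Altogether~\eqref{eq:dom} is at most $C2^{Ck}\exp(-c\,4^{\eta k})$, locally uniformly in $x$. There are at most $2^{d\ell k}$ cubes with index $k$, so these bounds are summable.
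\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:correction}]
Repeat the last two proofs with the event $\{Y\le x+a_{1/n}\beta\text{ on }D\}$ in place of $\{M^\n\le x\}$. The role of $\Xi_n$ is taken by
\[\Xi_n'=\min_Q\frac{x+a_{1/n}\beta-Y^\perp}h.\]
The ratio $(\Xi'_n-\Xi)/a_{1/n}$ lies between $0$ and $\max_Q\beta/h$. It converges a.s.\ to $\beta_{\tau_x}/h_{\tau_x}$, because $\beta$ is continuous and $\tau_x$ is unique. Hence $\p(M>x,\ Y\le x+a_{1/n}\beta\text{ on }D)/a_{1/n}$ has the same limit as $\Delta_n(x)/a_{1/n}$. Adding $\p(M\le x)$ to both probabilities gives the claim.
\end{proof}

\subsection{Further comments}
The limit in Theorem~\ref{thm:passage} is positive whenever $\p(M<x)>0$. Indeed, $\log\p(M\le\cdot)$ is concave, negative and tends to $0$, so its derivative cannot vanish. By~\eqref{eq:explicit}, the classical Brownian constant $0.5826\ldots$ is correct for every non-degenerate stationary Gaussian process with $\e(Y_s-Y_0)^2\sim|s|$, Markov or not.

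The restriction $H<1$ corresponds to $\alpha>1$ in~\cite{BI}, and it cannot be removed. For smooth fields $a_{1/n}$ is of order $1/n$, while the error at an interior maximum is of order $1/n^2$; see~\cite{AC}. We do not know whether (A2) can be dropped for non-stationary fields, and we have no closed formula for $\beta_{H,d}$ unless $H=1/2$ and $d=1$.

\appendix
\section{Deferred proofs}\label{app}
\subsection{Proof for Section~\ref{sec:prelim}}
\begin{proof}[Proof of Lemma~\ref{lem:stationary}]
By the spectral representation, $\ip{\nabla_sX_t}{\nabla_{s'}X_t}$ is the sum of a bilinear form in $s,s'$ and
\[\int(e^{\mathrm is\cdot\theta}-1)(e^{-\mathrm is'\cdot\theta}-1)\,\rho(\D\theta),\qquad\text{where }\int(1\wedge|\theta|^2)\rho(\D\theta)<\infty.\]
Averaging $\|\nabla_sX_0\|^2$ over $|s|\le2^{-j}$ gives $\rho(|\theta|>2^{j-1})\le C\sigma_j^2$ for $j\ge1$. Split the integral into dyadic bands of frequencies, and let the term $j=0$ absorb $\{|\theta|\le1\}$ and the bilinear form. For bounded $s,s'$ we obtain
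\[|\ip{\nabla_sX_t}{\nabla_{s'}X_t}|\le C\sum_{j\ge0}m_j(s)m_j(s'),\qquad m_j(s)=\sigma_j\,(1\wedge2^j|s|).\]
Choose $\eta<\eta'<H\wedge(1-H)$. Potter's bounds give
\[m_j(s)\le Ca_{|s|}\min\big(2^j|s|,(2^j|s|)^{-1}\big)^{\eta'},\]
and summing over $j$ yields the first inequality of (A2). With $X_{t'}$ in place of $\nabla_{s'}X_t$, the same estimate holds with $\sigma_j\le C2^{-\eta'j}$ in place of $m_j(s')$. This yields the second inequality.
\end{proof}

\subsection{Proof for Section~\ref{sec:barrier}}
\begin{proof}[Proof of Lemma~\ref{lem:layers}]
Take $c_0\le1$, and $k_*\ge0$ so large that all the balls lie in $O$. Let $z^0$ be the field corresponding to $w\equiv1$. By~\eqref{eq:product},
\[z_s=z^0_s+\vartheta_sX_{t+s},\qquad|\vartheta_s|\le Cc_02^{-\eta(k-k_0)},\qquad s\in S_k.\]
For $s\in S_k$ and $s'\in S_l$ with $l\ge k$, the second part of (A2) gives
\begin{equation}\label{eq:perturb}
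|\ip{z_s}{z_{s'}}-\ip{z^0_s}{z^0_{s'}}|=|\vartheta_{s'}\ip{z_s}{X_{t+s'}}+\vartheta_s\ip{X_{t+s}}{z^0_{s'}}|\le Cc_02^{-\eta(l-k)}.
\end{equation}
Together with the first part of (A2), (A1) and~\eqref{eq:potter}, this shows that
\begin{align}
|\ip{z_s}{z_{s'}}|&\le C2^{-\eta|k-l|},&&s\in S_k,\ s'\in S_l,\label{eq:decay}\\
\|z_s-z_{s'}\|&\le C(2^k|s-s'|)^\eta,&&s,s'\in S_k.\label{eq:holder}
\end{align}

{\it Step 1: the layers and {\rm(L1)}.} Define a positive trace class operator $T$ on $\G$ by
\[\ip{TG}G=\sum_{k\ge k_0}2^{-\eta k}\avg_{s\in S_k}\ip G{z_s}^2.\]
It is injective, by~\eqref{eq:holder} and the definition of $\G$. Let $\G_j$ be spanned by the eigenvectors of $T$ with eigenvalues in $(2^{-\eta(j+1)},2^{-\eta j}]$.

Let $s\in S_k$. By~\eqref{eq:decay}, $\ip{Tz_s}{z_s}\le C2^{-\eta k}$, and hence $\|P_jz_s\|^2\le C2^{-\eta(k-j)}$. We use this for $j\le k$. For $j>k$, take a unit vector $G\in\G_j$ and put $g_s=\ip G{z_s}$. Then $\avg_{S_k}g^2\le2^{-\eta(j-k)}$. By~\eqref{eq:holder}, $|g|\ge|g_s|/2$ on a part of $S_k$ of relative volume at least $c|g_s|^{d/\eta}$. Therefore $|g_s|^{2+d/\eta}\le C2^{-\eta(j-k)}$. We have shown that $\|P_jz_s\|\le C2^{-2\gamma|j-k|}$ for all $j$, with some $\gamma\in(0,\eta)$ depending on $d$ and $\eta$. Taking the geometric mean with~\eqref{eq:holder} gives
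\[\|P_jz_s-P_jz_{s'}\|\le C2^{-\gamma|j-k|}(2^k|s-s'|)^{\eta/2},\qquad s,s'\in S_k.\]
Dudley's inequality now yields (L1) with $q^2=2^{-\gamma}$.

{\it Step 2: {\rm(L2)}.} Put $\bar z_j=\avg_{s\in S_j}z_s$ for $j\ge k_0$. We claim that, for suitable $k_*$ and $c_0$, there is $c_1>0$ such that
\begin{equation}\label{eq:dominant}
\ip{\bar z_l}{z_s}-\sum_{j\ne l}q^{-|j-l|}\ip{\bar z_j}{z_s}_-\ge c_1,\qquad s\in S_l,\ l\ge k_0,
\end{equation}
where the subscript denotes the negative part. Consider first $z^0$. By (A1), if $l\to\infty$ with $j-l$ fixed, then
\[\ip{\bar z^0_j}{z^0_s}-2^{H(l-j)}\psi_t(2^js)\to0\]
uniformly in $s\in S_l$ and $t\in D$, with $\psi_t\ge0$ as in~\eqref{eq:psi}. By continuity and compactness, $\psi_t\ge3c_1$ on $S_0$ for some $c_1>0$ and all $t\in D$. Each term of the sum in~\eqref{eq:dominant} thus tends to $0$, and by~\eqref{eq:decay} it is dominated by $Cq^{|j-l|}$. So for large $k_*$ the left side of~\eqref{eq:dominant} is at least $2c_1$. By~\eqref{eq:perturb}, passing from $z^0$ to $z$ changes it by at most $Cc_0$. The claim follows for small $c_0$.

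Set $G_k=c_1^{-1}\sum_{j\ge k_0}q^{|j-k|}\bar z_j$. By (L1), $\|P_i\bar z_j\|\le Cq^{2|i-j|}$, and so $\|P_iG_k\|\le Cq^{|i-k|}$. Since $q^{|j-k|}\le q^{|l-k|}q^{-|j-l|}$, inequality~\eqref{eq:dominant} gives $\ip{G_k}{z_s}\ge q^{|l-k|}$ for $s\in S_l$. This is (L2).
\end{proof}

\end{document}
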